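\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}
\usepackage[margin=1in,includefoot]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{Counting chains below a Singer cycle without characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, elementary proof of the formula of Huang, Lewis and Reiner for the flag $f$-vector of the absolute order interval below a regular elliptic element $c$ of $\GL_n(\Fq)$. Choose several elements at random, each fixing a given subspace pointwise. The probability that their product is conjugate to $c$ is shown to be a cofactor of a Laplacian matrix indexed by the nonzero vectors of $\Fq^n$. The formula is then read off from the eigenvalues of this matrix.
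\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \emph{absolute order} on $\GL_n(\Fq)$, in which $g\leq h$ when a shortest factorization of $g$ into reflections can be continued to one of $h$. Let $c$ be a Singer cycle or, more generally, a regular elliptic element. Huang, Lewis and Reiner \cite[Thm.~4.2]{HLR} proved that the chains from the identity to $c$ whose ranks increase by $\alpha_1,\ldots,\alpha_m$ are counted by
\begin{equation}
\label{intro-formula}
q^{\varepsilon(\alpha)}(q^n-1)^{m-1},
\qquad\text{where}\qquad
\varepsilon(\alpha):=\sum_{i=1}^m(\alpha_i-1)(n-\alpha_i).
\end{equation}
The count $(q^n-1)^{n-1}$ of maximal chains below a Singer cycle had been found earlier by Lewis, Reiner and Stanton \cite{LRS}.

The proof in \cite{HLR} combines Frobenius's character formula, Green's theory of the irreducible characters of $\GL_n(\Fq)$, two families of character values, and a calculation with $q$-difference operators. Lewis and Morales \cite{LM} later recovered \eqref{intro-formula} from a count of factorizations of arbitrary genus, using the same character values. Lewis and Vinroot \cite{LV} extended the count of reflection factorizations to other linear and unitary groups via Deligne--Lusztig theory. We know of no earlier proof of \eqref{intro-formula} that avoids characters, apart from the case $m=2$, which is deduced in \cite[\S5]{HLR} from a theorem of Chen and Tseng \cite{CT} and the $q$-Chu--Vandermonde identity.

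The proof given here uses only linear algebra and finite probability, and quotes none of these results. After the definitions in Section~\ref{section:length}, Section~\ref{section:determinant} considers a product $g$ of independent random elements, each fixing a given subspace pointwise. Averaging the permutation matrix of $g$ on nonzero vectors gives a real matrix $M(g)$. Theorem~\ref{thm:cofactor} shows that the probability that $g$ is conjugate to $c$ is a cofactor of $I-M(g)$. The heart of the argument is an induction that moves the first factor of $g$ to the end. In Section~\ref{section:chains} we find that, for the products relevant to \eqref{intro-formula}, the nonzero eigenvalues of $M(g)$ are $1$ and $m-1$ copies of $q^{-n}$. Each copy accounts for one factor $q^n-1$. Section~\ref{section:remarks} discusses related ideas and a question.

\section{Length and factorizations}
\label{section:length}

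Throughout, $V=\Fq^n$ and $G=\GL(V)$, with identity element $e$. Write $V^g:=\ker(g-1)$. For a subspace $X$ of $V$ of codimension $k$, its \emph{pointwise stabilizer} $H_X:=\{g\in G: V^g\supseteq X\}$ consists of block triangular matrices with one identity block, so that
\begin{equation}
\label{stabilizer-size}
|H_X|=q^{k(n-k)}\,|\GL_k(\Fq)|.
\end{equation}

\subsection{Absolute order}

\begin{definition}
A \emph{reflection} is an element $t$ of $G$ for which $V^t$ is a hyperplane. Let $\ell(g)$ be the least number of reflections having product $g$. The \emph{absolute order} is given by $g\leq h$ if $\ell(g)+\ell(g^{-1}h)=\ell(h)$. If $\ell(c)=n$ and $\alpha=(\alpha_1,\ldots,\alpha_m)$ is a composition of $n$ into positive parts, then $f_\alpha[e,c]$ denotes the number of chains $e=c_0<c_1<\cdots<c_m=c$ with $\ell(c_i)-\ell(c_{i-1})=\alpha_i$ for all $i$.
\end{definition}

The next fact is \cite[Prop.~2.16]{HLR}; we include a proof for completeness.

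\begin{proposition}
\label{prop:length}
Every $g$ in $G$ satisfies $\ell(g)=\codim V^g$.
\end{proposition}

\begin{proof}
A product of $k$ reflections fixes an intersection of $k$ hyperplanes, so $\codim V^g\leq\ell(g)$. Conversely, suppose $gv\neq v$. Both $v$ and $gv$ are nonzero in $V/V^g$, so some hyperplane containing $V^g$ misses both. Let $t$ be the reflection that fixes this hyperplane and sends $v$ to $gv$. Then $t^{-1}g$ fixes $v$ as well as $V^g$, and induction on $\codim V^g$ finishes the proof.
\end{proof}

Since $\ell$ is subadditive, a factorization $c=g_1\cdots g_m$ with $\sum_i\ell(g_i)=\ell(c)$ has $\ell(g_1\cdots g_i)=\ell(g_1)+\cdots+\ell(g_i)$ for every $i$. Hence the substitution $c_i=g_1\cdots g_i$ gives
\begin{equation}
\label{factorizations}
f_\alpha[e,c]=\bigl|\{(g_1,\ldots,g_m)\in G^m:\ g_1\cdots g_m=c,\ \codim V^{g_i}=\alpha_i\text{ for all }i\}\bigr|.
\end{equation}

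\subsection{Regular elliptic elements}

An element $c$ of $G$ is \emph{regular elliptic} if the only $c$-stable subspaces are $0$ and $V$. Singer cycles, which permute the nonzero vectors transitively, are examples. From now on, fix a regular elliptic element $c\neq e$, with conjugacy class $C$.\footnote{The condition $c\neq e$ is automatic for $n\geq2$. For $n=1$ it is needed for $f_\alpha[e,c]$ to be defined.} As $V^c$ is $c$-stable, one has $V^c=0$ and $\ell(c)=n$.

For each $v\neq0$, the vectors $v,cv,\ldots,c^{n-1}v$ form a basis in which $c$ is the companion matrix of its characteristic polynomial. So for any nonzero $v,w$, exactly one element of $G$ commutes with $c$ and sends $v$ to $w$, namely $c^iv\mapsto c^iw$. Thus
\begin{equation}
\label{class-size}
|G|/|C|=q^n-1.
\end{equation}

\begin{definition}
Given a subspace $Y$ of a vector space $W$, call a linear map $g\colon Y\to W$ \emph{simple} if no nonzero subspace $U\subseteq Y$ has $gU\subseteq U$.
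\end{definition}

For $Y\neq W$ this is the terminology of Ram \cite{Ram1}. The following is the easiest case of a classical matrix completion theorem; see Wimmer \cite{Wimmer}, and Ram \cite{Ram2} for an enumerative version.

\begin{proposition}
\label{prop:companion}
Let $Y$ be a hyperplane in $V$ and let $g$ lie in $G$. The coset $gH_Y$ contains exactly one element of $C$ if $g|_Y$ is simple, and none otherwise.
\end{proposition}

\begin{proof}
The coset consists of the elements of $G$ that agree with $g$ on $Y$. If $g|_Y$ is not simple, they all stabilize a nonzero subspace of $Y$, so none lies in $C$.

Suppose $g|_Y$ is simple. Solving $n-1$ linear equations, choose $v\neq0$ with $v,gv,\ldots,g^{n-2}v$ in $Y$. No $g^jv$ with $1\leq j\leq n-1$ lies in the span of $v,\ldots,g^{j-1}v$, since that span would then be a stable subspace of $Y$. So $v,gv,\ldots,g^{n-1}v$ is a basis of $V$ whose first $n-1$ members span $Y$. In this basis, the linear maps that agree with $g$ on $Y$ are precisely the companion matrices. Exactly one of these has the characteristic polynomial of $c$, and it is conjugate to $c$.
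\end{proof}

\section{A determinant for products of random maps}
\label{section:determinant}

All vector spaces in this section are finite-dimensional over $\Fq$, and $W^\circ:=W\setminus\{0\}$. We use two standard determinant identities. The first is $\det(I-AB)=\det(I-BA)$ for rectangular matrices $A,B$. The second, for a square matrix $A$, a column $a$ and a row $b$, is
\begin{equation}
\label{rank-one}
\det(A+ab)=\det A+b\,\adj(A)\,a.
\end{equation}
The empty matrix has determinant $1$.

\subsection{The probability of being simple}

\begin{definition}
Let $h\colon W\to W'$ be a random linear injection. Its \emph{transition matrix} is the real matrix
\[
M(h):=\bigl(\PP(hv=w)\bigr)_{w\in (W')^\circ,\ v\in W^\circ}.
\]
For a subspace $Y$ of $W'$, let $M_Y(h)$ be the submatrix formed by the rows indexed by $Y^\circ$.

Say that $h$ is a \emph{uniform extension} if it is uniformly distributed over the linear injections $W\to W'$ that extend some fixed injection $\iota\colon X\to W'$ defined on a subspace $X$ of $W$.
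\end{definition}

The columns of $M(h)$ sum to $1$, and $M(hk)=M(h)M(k)$ when $h$ and $k$ are independent. If $h$ is a uniform extension of $\iota\colon X\to W'$, then
\begin{equation}
\label{one-vector}
hv=\iota v\ \text{ for } v\in X,
\qquad
hv \text{ is uniform on } W'\setminus\iota X\ \text{ for } v\notin X.
\end{equation}
In particular, the rows of $M(h)$ indexed by vectors outside $\iota X$ are all equal, and so are the columns indexed by vectors outside $X$.

\begin{proposition}
\label{prop:simple}
Let $m\geq1$, and let
\[
W_0\xleftarrow{\ h_1\ }W_1\xleftarrow{\ h_2\ }\cdots\xleftarrow{\ h_m\ }W_m=Y
\]
be independent uniform extensions, where $Y$ is a subspace of $W_0$. Then $g:=h_1\cdots h_m$ has
\[
\PP(g\text{ is simple})=\det\bigl(I-M_Y(g)\bigr).
\]
\end{proposition}

\begin{proof}
Induct on $\dim W_0+\cdots+\dim W_{m-1}$. First suppose $Y=W_0$. If $Y=0$, both sides are $1$. If $Y\neq0$, both sides are $0$, because $Y$ is $g$-stable and the columns of $M_Y(g)$ sum to $1$.

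Now suppose $Y\neq W_0$. Write $g=hk$, where $h:=h_1$ is a uniform extension of $\iota\colon X\to W_0$ and $k:=h_2\cdots h_m$ (the identity of $Y$ if $m=1$). Consider the random subspace $Z:=h^{-1}(Y)$ of $W_1$ and the restriction $h_Z\colon Z\to Y$ of $h$. If $U\subseteq Y$ is stable under $hk$, then $kU$ lies in $Z$ and is stable under $kh_Z$. If $U\subseteq Z$ is stable under $kh_Z$, then $hU$ lies in $Y$ and is stable under $hk$. Since $h$ and $k$ are injective,
\[
g\text{ is simple}
\quad\Longleftrightarrow\quad
kh_Z=h_2\cdots h_mh_Z\colon Z\to W_1\text{ is simple}.
\]

Condition on the value of $Z$. We claim that $h_Z$ is then a uniform extension of $\iota|_{X\cap Z}$. Indeed, any two injections $Z\to Y$ extending $\iota|_{X\cap Z}$ differ by an element $\gamma$ of $\GL(Y)$, which necessarily fixes $\iota(X\cap Z)=Y\cap\iota X$ pointwise. Extend $\gamma$ to $Y+\iota X$ by the identity on $\iota X$, and then to an automorphism of $W_0$. The substitution $h\mapsto\gamma h$ changes neither $Z$ nor the distribution of $h$, so the two injections are equally likely values of $h_Z$. This proves the claim.

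The conditioning does not affect $h_2,\ldots,h_m$ or their independence from $h$. As $\dim W_m<\dim W_0$, the inductive hypothesis applies to $h_2,\ldots,h_m,h_Z$, and gives
\begin{equation}
\label{conditional}
\PP(g\text{ is simple}\mid Z)
=\det\bigl(I-M_Z(k)M(h_Z)\bigr)
=\det\bigl(I-B_ZM(k)\bigr).
\end{equation}
Here $B_Z:=\bigl(\PP(hv=w\mid Z)\bigr)_{w\in Y^\circ,\,v\in W_1^\circ}$ is $M(h_Z)$ padded with zero columns, so that $B_ZM(k)=M(h_Z)M_Z(k)$.

It remains to average over $Z$. The row of $B_Z$ indexed by a vector $w$ in $\iota X$ is the indicator of $\iota^{-1}w$, whatever $Z$ may be. By \eqref{one-vector} applied to $h_Z$, the remaining rows all equal one row $b_Z$. Thus $B_Z=B+ab_Z$, where the matrix $B$ and the column $a$ do not depend on $Z$. By \eqref{rank-one}, the right side of \eqref{conditional} is an affine function of $b_Z$, so the expectation may be taken inside the determinant:
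\[
\PP(g\text{ is simple})
=\det\bigl(I-\EE(B_Z)M(k)\bigr)
=\det\bigl(I-M_Y(h)M(k)\bigr)
=\det\bigl(I-M_Y(g)\bigr).\qedhere
\]
\end{proof}

\subsection{The probability of being conjugate to $c$}

For a random element $g$ of $G$, the matrix $M(g)$ is an average of permutation matrices of size $N:=q^n-1$. Its rows and columns therefore sum to $1$, and $1$ is one of its eigenvalues.

\begin{theorem}
\label{thm:cofactor}
Let $X_1,\ldots,X_m$ be proper subspaces of $V$, and let $g=h_1\cdots h_m$, where the $h_i$ are independent and $h_i$ is uniform in $H_{X_i}$. If $1,\lambda_2,\ldots,\lambda_N$ are the eigenvalues of $M(g)$, listed with algebraic multiplicity, then
\[
\PP(g\in C)=\frac1N\prod_{i=2}^N(1-\lambda_i).
\]
\end{theorem}

\begin{proof}
The rows and columns of $L:=I-M(g)$ sum to $0$. Consequently all entries of $\adj(L)$ equal one number $\kappa$: either $\adj(L)=0$, or $L$ has rank $N-1$ and the equations $L\adj(L)=\adj(L)L=0$ force the columns and rows of $\adj(L)$ to be constant. Taking the trace of $\adj(L)$ gives $N\kappa=\prod_{i\geq2}(1-\lambda_i)$. We must show that $\PP(g\in C)=\kappa$.

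Choose a hyperplane $Y\supseteq X_m$. Since $H_Y\subseteq H_{X_m}$, the distribution of $g$ is constant on each left coset of $H_Y$. These cosets have size $q^n-q^{n-1}=|V\setminus Y|$, so Proposition~\ref{prop:companion} gives
\[
\PP(g|_Y\text{ is simple})=|V\setminus Y|\cdot\PP(g\in C).
\]
On the other hand, $h_1,\ldots,h_{m-1}$ and $h_m|_Y$ are uniform extensions of the inclusions $X_i\hookrightarrow V$. By Proposition~\ref{prop:simple}, the same probability is the principal minor of $L$ indexed by $Y^\circ$.

To evaluate this minor, note that the columns of $M(h_m)$ indexed by $V\setminus Y$ are all equal, by \eqref{one-vector}. Hence the corresponding columns of $M(g)$ all equal one column $a$, whose entries sum to $1$. Let the row $b$ be the indicator of $V\setminus Y$. Then $L+ab$ agrees with $L$ in the columns indexed by $Y^\circ$, and with $I$ in the others. By \eqref{rank-one}, the minor is
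\[
\det(L+ab)=b\,\adj(L)\,a=|V\setminus Y|\cdot\kappa.\qedhere
\]
\end{proof}

\section{Counting chains below a regular elliptic element}
\label{section:chains}

\begin{theorem}[Huang--Lewis--Reiner {\cite[Thm.~4.2]{HLR}}]
\label{thm:main}
Let $c\neq e$ be regular elliptic in $\GL_n(\Fq)$. Then every composition $\alpha=(\alpha_1,\ldots,\alpha_m)$ of $n$ has
\[
f_\alpha[e,c]=q^{\varepsilon(\alpha)}(q^n-1)^{m-1}.
\]
\end{theorem}

The proof has two steps. The first expresses $f_\alpha[e,c]$ through a probability of the kind computed in Theorem~\ref{thm:cofactor}, and the second finds the eigenvalues.

\subsection{Step 1: choosing the fixed spaces}

By \eqref{factorizations}, the number $|C|\cdot f_\alpha[e,c]$ counts the tuples $(g_1,\ldots,g_m)$ with product in $C$ in which $X_i:=V^{g_i}$ has codimension $\alpha_i$. Elements of $C$ fix no nonzero vector, so $\bigcap_iX_i=0$. Conversely, take subspaces $X_i$ of codimension $\alpha_i$ and any elements $g_i$ of $H_{X_i}$ with product in $C$. Then $\bigcap_iV^{g_i}=0$, so $\sum_i\codim V^{g_i}\geq n=\sum_i\codim X_i$, and this forces $V^{g_i}=X_i$ for all $i$.

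For subspaces of these codimensions, the condition $\bigcap_iX_i=0$ says that $V\to\bigoplus_iV/X_i$ is an isomorphism. Equivalently, there is a decomposition, necessarily unique,
\[
V=V_1\oplus\cdots\oplus V_m
\qquad\text{with}\qquad
\dim V_i=\alpha_i,\quad X_i=\bigoplus_{j\neq i}V_j.
\]
These decompositions form one $G$-orbit, of size $|G|/\prod_i|\GL_{\alpha_i}(\Fq)|$. Fix one of them, and let $g=h_1\cdots h_m$ be as in Theorem~\ref{thm:cofactor}. We have shown that
\[
|C|\cdot f_\alpha[e,c]=\frac{|G|}{\prod_i|\GL_{\alpha_i}(\Fq)|}\cdot\prod_i|H_{X_i}|\cdot\PP(g\in C).
\]
By \eqref{stabilizer-size}, \eqref{class-size} and Theorem~\ref{thm:cofactor}, this becomes
\begin{equation}
\label{reduction}
f_\alpha[e,c]=q^{\sum_i\alpha_i(n-\alpha_i)}\prod_{i=2}^N(1-\lambda_i).
\end{equation}

\subsection{Step 2: finding the eigenvalues}

Regard $M(g)=A_1\cdots A_m$, where $A_i:=M(h_i)$, as an operator on real functions on $V^\circ$. Write vectors as $v=v_1+\cdots+v_m$ with $v_i$ in $V_i$, and let $x_i$ be the indicator function of $X_i$, that is, of the condition $v_i=0$. Note that $x_1\cdots x_m=0$ on $V^\circ$. By \eqref{one-vector},
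\begin{equation}
\label{averaging}
A_i\varphi=x_i\varphi+\mu_i(\varphi)(1-x_i),
\end{equation}
where $\mu_i(\varphi)$ is the mean of $\varphi$ on $V\setminus X_i$. In particular, $A_i$ fixes the constants. For a uniform vector in $V\setminus X_i$, the components $v_j$ with $j\neq i$ are independent and uniform, so the $x_j$ with $j\neq i$ are independent, with means $p_j:=q^{-\alpha_j}$.

Iterating \eqref{averaging} writes $A_1\cdots A_m\varphi$ as $x_1\cdots x_m\varphi=0$ plus a linear combination of the functions $x_1\cdots x_{j-1}(1-x_j)$. So the image of $M(g)$ lies in the span $S$ of
\[
1,\quad x_1,\quad x_1x_2,\quad\ldots,\quad x_1\cdots x_{m-1}.
\]
These are the indicators of a strictly decreasing chain of nonempty sets, so they form a basis of $S$. Another basis consists of $1$ and the functions
\[
u_j:=x_1\cdots x_{j-1}(x_j-p_j)\qquad\text{for }1\leq j\leq m-1.
\]

We claim that $M(g)u_j=q^{-n}u_j+\text{constant}$. If $\varphi$ is $x_j-p_j$ times a product of some of the $x_s$ with $s\neq j$, then for $i\neq j$ independence gives $\mu_i(\varphi)=0$, and hence $A_i\varphi=x_i\varphi$. Applying this rule for $i=m,\ldots,j+1$ gives
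\[
A_{j+1}\cdots A_mu_j=(x_j-p_j)\prod_{s\neq j}x_s=-p_j\prod_{s\neq j}x_s.
\]
This function vanishes on $X_j^\circ$ and has mean $-p_1\cdots p_m=-q^{-n}$ on $V\setminus X_j$. So $A_j$ sends it to
\[
-q^{-n}(1-x_j)=q^{-n}(x_j-p_j)+\text{constant}.
\]
Applying the rule for $i=j-1,\ldots,1$ turns this into $q^{-n}u_j+\text{constant}$, as claimed.

Thus $M(g)$ is triangular on $S$, with diagonal entries $1$ and $m-1$ copies of $q^{-n}$. Its other eigenvalues are $0$, since its image lies in $S$. Now \eqref{reduction} reads
\[
f_\alpha[e,c]=q^{\sum_i\alpha_i(n-\alpha_i)}(1-q^{-n})^{m-1}=q^{\varepsilon(\alpha)}(q^n-1)^{m-1},
\]
where the last equality uses $\sum_i(n-\alpha_i)=n(m-1)$. This proves Theorem~\ref{thm:main}. \qed

\begin{example}
Take $n=q=2$ and $\alpha=(1,1)$, with $V_i$ spanned by the standard basis vector $e_i$. Listing $V^\circ$ as $e_1,e_2,e_1+e_2$, one has
\[
M(g)=
\frac12\begin{bmatrix}1&0&1\\0&2&0\\1&0&1\end{bmatrix}\cdot
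\frac12\begin{bmatrix}2&0&0\\0&1&1\\0&1&1\end{bmatrix}
=\frac14\begin{bmatrix}2&1&1\\0&2&2\\2&1&1\end{bmatrix},
\]
with eigenvalues $1,\frac14,0$. Theorem~\ref{thm:cofactor} gives $\PP(g\in C)=\frac13\cdot\frac34=\frac14$, and indeed exactly one of the four products $h_1h_2$ has order $3$. Equation \eqref{reduction} gives $f_{(1,1)}[e,c]=4\cdot\frac34=3$.
\end{example}

\section{Final remarks and questions}
\label{section:remarks}

\begin{remark}
The idea of revealing part of a random map, and checking that the proposed probability of having no cycle is preserved on average, is known from tree enumeration. Hao, He, Li and Wu \cite{HHLW} prove Cayley's formula by an induction of this kind. W\"astlund \cite{Wastlund} uses a martingale to count trees and also nilpotent matrices over $\Fq$. Proposition~\ref{prop:simple} is an argument in the same family, for products of constrained linear injections. Its case of one unconstrained injection recovers the known number $\prod_{i=1}^k(q^n-q^i)$ of simple maps on a proper $k$-dimensional subspace of $V$; see \cite{Ram1}. Two other ingredients appear in different roles in \cite{HLR}: direct sum decompositions encode chains in \S5 there, and characters are summed over the subgroups $H_X$ in the appendix.
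\end{remark}

\begin{remark}
The form of Theorem~\ref{thm:cofactor} was suggested by the formula for the Alexander polynomial of a closed braid in terms of $\det(I-\rho)$, where $\rho$ is its reduced Burau matrix, and by Jones's reading of Burau matrices as transition probabilities \cite{Jones}. In that analogy, Step 2 corresponds to the fact that the full twist acts as a scalar. None of this is used in the proofs.
\end{remark}

Huang, Lewis and Reiner asked for a short inductive proof of their theorem, like one of Biane for the symmetric group \cite[Question~4.12]{HLR}. The proof above is short and inductive, but its induction runs over random maps rather than factorizations, and it does not produce a bijection. By the matrix-tree theorem, the cofactor $\kappa$ in the proof of Theorem~\ref{thm:cofactor} is the total weight of the spanning trees on $V^\circ$ directed toward a given root, where an edge $v\to w$ has weight $\PP(gv=w)$.

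\begin{question}
Can these trees be used to give a bijective proof of Theorem~\ref{thm:main}?
\end{question}

\end{document}
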